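\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\Nb}{\overline{N}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\codim}{codim}

\title{Fibered geometric structures for Anosov representations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a closed aspherical manifold of dimension $d\geq 2$ with hyperbolic fundamental group. We characterize the $\{n\}$-Anosov representations $\rho$ of $\pi_1(N)$ into $\SL(2n,\R)$ by equivariant fibrations, in two ways. For $n\geq 3$ the fibered space is the projective model of the symmetric space. For $n\geq d+2$ it is a closed projective manifold with holonomy $\rho\oplus\rho$, which we show to be a topological fiber bundle over $N$. Neither positivity nor a deformation to a lattice is assumed. In other flag manifolds, simply connected domains of discontinuity of large enough dimension give block bundles over $N$. We also characterize maximal representations into $\Sp(2n,\R)$ by the Chern class of a contact projective structure.
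\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper $N$ is a closed connected aspherical smooth manifold of dimension $d\geq 2$, and $\Gamma=\pi_1(N)$ is Gromov hyperbolic. We write $\Nb=\Nt\cup\partial\Gamma$ for the Gromov compactification of the universal cover. An Anosov representation of $\Gamma$ produces a locally symmetric space, and also closed manifolds modeled on flag manifolds \cite{GW,KLP18}. We ask whether these spaces fiber over $N$, and whether such a fibration detects the Anosov property. Two examples in rank one show what can go wrong.

\subsection{Fibrations of \texorpdfstring{$\mathbb{H}^3$ and $\mathbb{H}^4$}{H3 and H4}.}

A quasi-Fuchsian $3$-manifold is a line bundle over a surface. Davalo showed that the lines cannot always be chosen to be a fitting family of geodesics \cite{Dav24}. One dimension higher, even the topological statement fails. Gromov, Lawson and Thurston constructed convex cocompact surface groups acting on $\mathbb{H}^4$ whose limit set is a wild knot, and whose conformal boundary does not fiber over the surface \cite{GLT}.

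The known fibration theorems accordingly require extra structure. Alessandrini, Maloni, Tholozan and Wienhard treat the Anosov deformations of rank one lattices \cite{AMTW}, which settles a conjecture of Dumas and Sanders \cite{DS} and most cases of a conjecture of Guichard and Wienhard \cite[Conjecture 13]{Wie}. Other results start from a spacelike submanifold \cite{CTT,SST}, a Higgs bundle \cite{ADL}, a nearly geodesic immersion \cite{Dav23} or a fitting map of pencils of quadrics \cite{Dav24}. In that last paper Davalo asks for a characterization of maximal representations by fibrations. We consider the general form of his question.

\begin{que}\label{que:main}
Can all $\{n\}$-Anosov representations of $\Gamma$ be characterized by fibrations, whatever the dimension of $N$?
\end{que}

We show that they can, if the fibers are no longer required to be linear.

\subsection{Fibrations of the convex set.}

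Let $V=\R^{2n}$, and let $\overline{\X}=\PP(S^2V^{\geq 0})$ be the projectivized cone of semi-positive symmetric tensors. It is a compact convex set, and its interior $\X$ is the symmetric space of $\SL(V)$. By \cite{Dav24}, a fitting family of projective subspaces of $\overline{\X}$ dual to pencils of non-degenerate quadrics forces the Anosov property. For curved fibers we obtain an equivalence.

\begin{thm}\label{thm:convex}
Let $n\geq 3$. A representation $\rho:\Gamma\to\SL(V)$ is $\{n\}$-Anosov if and only if there is a continuous $\rho$-equivariant map $\beta:\overline{\X}\to\Nb$ such that:
\begin{itemize}
\item[(i)] $\beta^{-1}(\Nt)\to\Nt$ is a bundle of closed discs,
\item[(ii)] $\beta$ restricts to a smooth fiber bundle $\X\to\Nt$.
\end{itemize}
In this case $\X/\rho(\Gamma)$ is diffeomorphic to a vector bundle over $N$.
\end{thm}

The tameness of $\X/\rho(\Gamma)$ was proved in \cite{GKW,KL}. Here we identify the manifold.

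\subsection{Fibered projective structures.}

We write $\Sph(W)$ for the sphere of rays in a real vector space $W$. The following theorem is our main result.

\begin{thm}\label{thm:main}
Let $n\geq d+2$. A representation $\rho:\Gamma\to\SL(V)$ is $\{n\}$-Anosov if and only if there is a continuous $(\rho\oplus\rho)$-equivariant map $\beta:\Sph(V\oplus V)\to\Nb$ such that:
\begin{itemize}
\item[(i)] $\beta^{-1}(\Nt)\to\Nt$ is a topological fiber bundle whose fiber is a closed manifold,
\item[(ii)] for all $x\in\partial\Gamma$ the set $\beta^{-1}(x)$ is invariant under the antipodal map.
\end{itemize}
In this case $\beta^{-1}(\Nt)$ is the Guichard--Wienhard domain of $\rho\oplus\rho$. Its quotient is a closed real projective manifold that fibers over $N$. The fiber is simply connected and has the homology of $\Sph^{2n-1}\times\Sph^{2n-d}$.
\end{thm}

If $n<d+2$, the theorem applies to a direct sum of copies of $\rho$. Every $\{n\}$-Anosov representation of $\Gamma$ is therefore covered, however irregular its limit set.

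The second copy of $\rho$ is used once, to show that the domain is simply connected. A non-zero vector lies in at most one limit subspace, so the first coordinate tells us which subspace the second coordinate has to avoid, see Lemma \ref{lem:double}. When the domain of $\rho$ is itself simply connected and $n\geq 2d+4$, no doubling is needed, see Theorem \ref{thm:sphere}.

\subsection{Other flag manifolds.}

Let $G$ be a connected semi-simple linear Lie group and $P$ a parabolic subgroup conjugate to its opposite. A balanced ideal determines a $P$-invariant union $T$ of Schubert varieties in a flag manifold $X$. For a $P$-Anosov representation with limit map $\xi$, it also determines a cocompact domain of discontinuity $\Omega\subset X$ \cite{KLP18}.

\begin{thm}\label{thm:flags}
Let $\rho:\Gamma\to G$ be $P$-Anosov. Suppose that $\Omega$ is simply connected and that $\dim X\geq d+5$. Then $\Omega/\rho(\Gamma)$ is a topological block bundle over $N$.

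The domain $\Omega$ is simply connected whenever $X$ is simply connected and the Hausdorff dimension of $\xi(\partial\Gamma)$ is less than $\codim T-2$.
\end{thm}

The limit set has Hausdorff dimension $d-1$ for the holonomy of a strictly convex projective structure on $N$ \cite{Ben}, and for an $\mathbb{H}^{d,q}$-convex cocompact representation \cite{DGK}. For these the theorem applies in every complex flag manifold in which $\codim T\geq d+2$ and $\dim X\geq d+5$. The group $\Gamma$ need not be a lattice. The examples of \cite{GLT} show that some hypothesis on $\Omega$ is needed in a general fibration theorem.

\subsection{Maximal representations.}

Let $\Gamma_g$ be the fundamental group of a closed oriented surface $S_g$ of genus $g\geq 2$. By a \emph{contact projective manifold marked by $\Gamma_g$} we mean a closed connected $(\Sp(2n,\R),\Sph^{2n-1})$-manifold $M$ with an isomorphism $\pi_1(M)\simeq\Gamma_g$. It carries a contact distribution $\zeta$ and a classifying map $p:M\to S_g$. It is \emph{Kleinian} if its developing map is injective. We write $\mu$ for the positive generator of $H^2(S_g;\Z)$.

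In \cite{Dav24} maximality is recognized through a family of pencils with a fitting flow. We observe that the contact distribution alone is enough.

\begin{thm}\label{thm:maximal}
Let $n\geq 4$. A contact projective manifold marked by $\Gamma_g$ has maximal holonomy if and only if
\begin{equation}\label{eq:chern}
c_1(\zeta)=n(g-1)\,p^*\mu .
\end{equation}
Holonomy is a bijection from the isomorphism classes of marked Kleinian manifolds satisfying \eqref{eq:chern} onto the conjugacy classes of maximal representations.
\end{thm}

\subsection{Methods and limitations.}

The fibrations are not explicit. They come from known theorems of high-dimensional topology, chiefly the approximate fibering theorem of Farrell, L\"uck and Steimle \cite{FLS}. Our contribution is to verify the hypotheses of these theorems with no regularity assumption on the limit set, and to prove the converse statements.

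Several natural improvements are not proved here. We do not show that the bundle in Theorem \ref{thm:main} can be made smooth, or that doubling can always be avoided. We do not show that the block bundles of Theorem \ref{thm:flags} are fiber bundles. We also do not decide whether non-Kleinian manifolds satisfying \eqref{eq:chern} exist.

\subsection{Organization of the paper}

Section \ref{sec:recall} collects the results that we quote. In Section \ref{sec:domains} we study the homotopy type of the domains. The fibrations are built in Section \ref{sec:construction}. In Section \ref{sec:converse} we recover the Anosov property from a fibration, which completes the proofs of Theorems \ref{thm:convex} and \ref{thm:main}. Section \ref{sec:maximal} treats maximal representations.

\section{Anosov representations and fibering theorems.}\label{sec:recall}

Simply connected spaces are understood to be non-empty and connected. For compact spaces, $H^*$ denotes \v{C}ech cohomology, or equivalently sheaf cohomology.

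\subsection{The boundary of the group.}

The group $\Gamma$ is torsion-free and non-elementary. By \cite{BM}, $\partial\Gamma$ has covering dimension $d-1$ and the integral cohomology of $\Sph^{d-1}$. If $d=2$ it is a circle.

We use three standard properties of the action on $\Nb$.
\begin{itemize}
\item If $\gamma_i\to x$ and $\gamma_i^{-1}\to y$ with $x,y\in\partial\Gamma$, then $\gamma_i$ converges to $x$ locally uniformly on $\Nb\setminus\{y\}$.
\item Such a sequence exists for every pair $x\neq y$.
\item Every $x\in\partial\Gamma$ is \emph{conical}. This means that there are $g_i\in\Gamma$ and $a\neq b$ in $\partial\Gamma$ such that $g_ix\to a$, while $g_iz\to b$ for all $z\in\Nb\setminus\{x\}$.
\end{itemize}

\subsection{Anosov representations.}

Let $W$ be a Euclidean space of dimension $2m$. A representation $\rho:\Gamma\to\SL(W)$ is \emph{$\{m\}$-Anosov} if the ratio of singular values $\sigma_m(\rho(\gamma))/\sigma_{m+1}(\rho(\gamma))$ is bounded below by an exponentially growing function of the word length of $\gamma$. We often omit $\rho$ from the notation for the action.

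\begin{thm}[\cite{GGKW,KLP17,BPS}]\label{thm:limitmap}
The representation $\rho$ is $\{m\}$-Anosov if and only if there is a continuous equivariant map $\xi:\partial\Gamma\to\Gr_m(W)$ with the following properties.
\begin{itemize}
\item[(i)] For $x\neq y$ one has $\xi(x)\oplus\xi(y)=W$.
\item[(ii)] If $\gamma_i\to x$ and $\gamma_i^{-1}\to y$, then $\gamma_iU\to\xi(x)$, locally uniformly in the $m$-planes $U$ transverse to $\xi(y)$.
\end{itemize}
In the situation of {\rm(ii)}, the span of the $m$ longest axes of the image of the unit ball under $\gamma_i$ converges to $\xi(x)$.
\end{thm}

For such a representation we set
$$\Lambda_\rho=\bigcup_{x\in\partial\Gamma}\Sph(\xi(x)),\qquad \Omega_\rho=\Sph(W)\setminus\Lambda_\rho .$$
The action of $\Gamma$ on $\Omega_\rho$ is properly discontinuous and cocompact \cite{GW}. It is free since $\Gamma$ is torsion-free.

Comparing singular values shows that $\rho$ is $\{m\}$-Anosov if and only if $\rho^{\oplus k}$ is $\{km\}$-Anosov. The limit map of $\rho^{\oplus k}$ is $\xi^{\oplus k}$.

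In the setting of Theorem \ref{thm:flags}, put $T(x)=gT$ when $\xi(x)=gP$. The sets $T(x)$ are pairwise disjoint, and $\Gamma$ acts properly discontinuously and cocompactly on the complement $\Omega$ of their union \cite{KLP18}.

\subsection{Fibering theorems.}

Hyperbolic groups satisfy the Farrell--Jones conjecture in $K$-theory and in $L$-theory \cite{BLR08,BL}. In particular $\Wh(\Gamma)=0$.

\begin{thm}[Farrell--L\"uck--Steimle \cite{FLS}]\label{thm:FLS}
Let $M$ be a closed connected manifold of dimension at least $5$. Let $p:M\to N$ induce an isomorphism of fundamental groups. If the homotopy fiber of $p$ is homotopy equivalent to a finite complex, then $p$ is homotopic to an approximate fibration.
\end{thm}

This is a special case of their theorem for smooth aspherical bases with hyperbolic fundamental group. The general statement assumes the Farrell--Jones conjecture for $\pi_1(M)$ and the vanishing of an obstruction in a quotient of $\Wh(\pi_1(M))$. Both conditions hold when $\pi_1(M)=\Gamma$.

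A \emph{block bundle} with fiber $F$ over a triangulation of $N$ has a copy of $\sigma\times F$ over each simplex $\sigma$, compatibly with faces. The gluing maps preserve the blocks but need not preserve the individual fibers. Topological block bundles are classified by maps to $B\widetilde{\Top}(F)$. Those whose classifying map lifts to $B\Top(F)$ are isomorphic to fiber bundles. We refer to \cite{BLR75,ERW} for these notions.

\begin{thm}[{Quinn \cite[\S 3.3]{Qui}}]\label{thm:Quinn}
Let $p:M\to N$ be an approximate fibration from a closed manifold, with simply connected homotopy fiber. If $\dim M-\dim N\geq 5$, then $p$ is homotopic to the projection of a block bundle whose fiber is a closed manifold.
\end{thm}

Quinn assumes that $\Wh(\pi\times\Z^j)=0$ for all $j$, where $\pi$ is the fundamental group of the homotopy fiber. This holds for the trivial group.

The last statement is a weak form of a consequence of Morlet's disjunction lemma and the Alexander trick. See \cite[Chapter 3]{BLR75}, and Pedersen's appendix there for the topological category.

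\begin{thm}[Morlet, Burghelea--Lashof--Rothenberg]\label{thm:Morlet}
Let $F$ be a closed $c$-connected topological manifold with $c\geq 4$ and $\dim F\geq 2c+3$. Then $\widetilde{\Top}(F)/\Top(F)$ is $(c-2)$-connected.
\end{thm}

\section{The homotopy type of the domains.}\label{sec:domains}

In this section we show that the homology of the domain is always finitely generated. We then give two criteria for its fundamental group to vanish.

We treat spheres and flag manifolds together. Thus $X$ is a closed manifold on which $G$ acts transitively, and $T\subset X$ is a compact $P$-invariant semi-algebraic set. The sets $T(x)$ are disjoint, $\Lambda$ is their union, and $\Omega=X\setminus\Lambda$. In the spherical case $G=\SL(W)$, $X=\Sph(W)$, and $T$ is the sphere of an $m$-plane.

\subsection{Homology.}

For surface groups in complex flag manifolds, computations of the following kind appear in \cite{DS}. For general $d$ the boundary $\partial\Gamma$ need not be a manifold or even locally contractible, so local systems on it require some care.

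\begin{prop}\label{prop:homology}
The total homology $H_*(\Omega;\Z)$ is finitely generated. Moreover $H_j(X,\Omega;\Z)=0$ for $j\leq\codim T-d$.
\end{prop}

\begin{proof}
Consider the bundle $q:G\times_PT\to G/P$, with its evaluation map to $X$. Its pullback by $\xi$ is compact, and maps bijectively onto $\Lambda$ because the sets $T(x)$ are disjoint. We may therefore identify $\Lambda$ with this pullback.

Let $\mathfrak{o}$ denote the orientation sheaf of $X$ and its pullbacks. By proper base change, the Leray spectral sequence of $\Lambda\to\partial\Gamma$ reads
$$H^a(\partial\Gamma;\xi^*\mathcal{H}^b)\Longrightarrow H^{a+b}(\Lambda;\mathfrak{o}),\qquad \mathcal{H}^b=R^bq_*\mathfrak{o}.$$
Each $\mathcal{H}^b$ is a $G$-equivariant local system on $G/P$ with finitely generated stalk $H^b(T;\mathfrak{o})$. It is thus associated with the covering $G/P_0\to G/P$, where $P_0$ is the identity component of $P$. The group $A=P/P_0$ is finite abelian, since $G$ is connected and linear.

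Suppose $d\geq 3$. The universal coefficient theorem gives $H^1(\partial\Gamma;A)=0$, so the pullback of this covering to $\partial\Gamma$ is trivial. The sheaves $\xi^*\mathcal{H}^b$ are then constant, and their cohomology is that of $\Sph^{d-1}$ with the same coefficients. If $d=2$, they are local systems on a circle.

In both cases the terms of the spectral sequence are finitely generated, and vanish for $a>d-1$ or $b>\dim T$. Hence $H^*(\Lambda;\mathfrak{o})$ is finitely generated, and vanishes in degrees greater than $\dim T+d-1$. Poincar\'e--Lefschetz duality gives
$$H_j(X,\Omega;\Z)\simeq H^{\dim X-j}(\Lambda;\mathfrak{o}),$$
which proves the second assertion. The first follows from the exact sequence of the pair $(X,\Omega)$.
\end{proof}

\subsection{Fundamental group.}

We say that $\Lambda$ is \emph{avoidable} if every continuous map to $X$ from a compact polyhedron of dimension at most $2$ is a uniform limit of maps into $\Omega$.

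If $X$ is simply connected and $\Lambda$ is avoidable, then $\Omega$ is simply connected. Indeed, a loop in $\Omega$ bounds a disc in $X$, which we approximate by a disc in $\Omega$. As $\Omega$ is open, the new boundary loop is homotopic in $\Omega$ to the old one. Approximating points and arcs in the same way shows that $\Omega$ is non-empty and connected.

\begin{lem}\label{lem:hausdorff}
If $\dim_H\xi(\partial\Gamma)<\codim T-2$, then $\Lambda$ is avoidable.
\end{lem}

\begin{proof}
Using smooth local sections of $G\to G/P$, we cover $\Lambda$ by finitely many Lipschitz images of subsets of $\xi(\partial\Gamma)\times T$. The set $T$ is a finite union of smooth submanifolds, so
$$\dim_H\Lambda\leq\dim_H\xi(\partial\Gamma)+\dim T<\dim X-2 .$$

It suffices to approximate a map $f$ that is smooth on each simplex. For an open simplex $\sigma$, the map $G\times\sigma\to X$ given by $(g,t)\mapsto gf(t)$ is a submersion. The preimage of $\Lambda$ therefore has Hausdorff dimension at most
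$$\dim G+2-\dim X+\dim_H\Lambda<\dim G .$$
Its projection to $G$ has measure zero. There are thus elements $g$ arbitrarily close to the identity for which $gf$ misses $\Lambda$.
\end{proof}

The next lemma needs no bound on the dimension of the limit set.

\begin{lem}\label{lem:double}
Let $n\geq 3$ and let $\rho:\Gamma\to\SL(V)$ be $\{n\}$-Anosov. Then $\Lambda_{\rho\oplus\rho}$ is avoidable in $\Sph(V\oplus V)$. In particular $\Omega_{\rho\oplus\rho}$ is simply connected.
\end{lem}

\begin{proof}
Let $D$ be a compact polyhedron of dimension at most $2$. We represent a map from $D$ to the sphere by a unit vector valued map $(f_1,f_2):D\to V\oplus V$. Since $\dim V>2$, we may assume after a small perturbation that $f_1$ has no zero.

Let $A\subset D$ be the closed set of points $t$ such that $f_1(t)$ belongs to some $\xi(x)$. By transversality the point $x=x(t)$ is unique. The map $x:A\to\partial\Gamma$ has a closed graph and a compact target, so it is continuous.

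The Grassmannian is a neighborhood retract in a Euclidean space. Hence $\xi\circ x$ extends to a continuous map $L:D'\to\Gr_n(V)$, where $D'$ is a compact subpolyhedron containing $A$. The spaces $L(t)^\perp$ form a vector bundle of rank $n$ over $D'$. Let $s$ be the section of this bundle obtained by projecting $f_2$ orthogonally.

Since $n>\dim D'$, general position provides nowhere vanishing sections $s'$ arbitrarily close to $s$. By Tietze's theorem, $s'-s$ extends to a small continuous map $h:D\to V$. We claim that $(f_1,f_2+h)$ avoids every $\xi(x)\oplus\xi(x)$.

If $t\notin A$, then $f_1(t)$ lies in no $\xi(x)$. If $t\in A$, the only candidate is $x=x(t)$. The component of $f_2(t)+h(t)$ orthogonal to $\xi(x(t))$ is $s'(t)\neq 0$, which proves the claim.
\end{proof}

\section{Construction of the fibrations.}\label{sec:construction}

In this section we fiber the quotient manifolds. We then check that the lifted fibrations extend continuously across the limit set.

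\subsection{Block bundles and fiber bundles.}

We keep the notation of Section \ref{sec:domains}.

\begin{prop}\label{prop:block}
Suppose that $\Omega$ is simply connected and $\dim X\geq d+5$. Then the classifying map $p:\Omega/\Gamma\to N$ is homotopic to the projection of a block bundle. Its fiber $F$ is a closed manifold homotopy equivalent to $\Omega$.
\end{prop}

\begin{proof}
The closed manifold $M=\Omega/\Gamma$ has universal cover $\Omega$. Thus $p$ induces an isomorphism of fundamental groups, and its homotopy fiber is $\Omega$ because $N$ is aspherical.

By Proposition \ref{prop:homology}, $\Omega$ has finitely generated total homology. Being simply connected, it is homotopy equivalent to a finite complex \cite[Proposition 4C.1]{Hat}. We may therefore apply Theorem \ref{thm:FLS}, and then Theorem \ref{thm:Quinn}. The fiber of a block bundle is homotopy equivalent to the homotopy fiber of its projection.
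\end{proof}

Theorem \ref{thm:flags} follows from this proposition and Lemma \ref{lem:hausdorff}. In the sphere the fiber is highly connected, which gives more.

\begin{thm}\label{thm:sphere}
Let $\rho:\Gamma\to\SL(2m,\R)$ be $\{m\}$-Anosov, with $m\geq 2d+4$. If $\Omega_\rho$ is simply connected, then the classifying map $\Omega_\rho/\Gamma\to N$ is homotopic to the projection of a topological fiber bundle whose fiber is a closed manifold.
\end{thm}

\begin{proof}
Let $F$ be the fiber given by Proposition \ref{prop:block}. Here $X=\Sph^{2m-1}$ and $\codim T=m$. By Proposition \ref{prop:homology}, the reduced homology of $\Omega_\rho$ vanishes in degrees at most $m-d-1$.

Set $c=d+3\leq m-d-1$. By the Hurewicz theorem $F$ is $c$-connected. Furthermore
$$\dim F=2m-1-d\geq 3d+7\geq 2c+3 .$$
By Theorem \ref{thm:Morlet}, the homotopy fiber of $B\Top(F)\to B\widetilde{\Top}(F)$ is $(d+1)$-connected. Since $N$ has dimension $d$, the classifying map of the block bundle lifts to $B\Top(F)$.

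There is thus a block isomorphism from $\Omega_\rho/\Gamma$ to a fiber bundle over $N$. It preserves the block over each simplex, so the two projections to $N$ are homotopic.
\end{proof}

\subsection{Extension across the limit set.}

\begin{lem}\label{lem:extension}
Let $\rho:\Gamma\to\SL(W)$ be $\{m\}$-Anosov and let $\beta:\Omega_\rho\to\Nt$ be continuous and equivariant. Setting $\beta=x$ on $\Sph(\xi(x))$ defines a continuous map $\Sph(W)\to\Nb$.
\end{lem}

\begin{proof}
The restriction of $\beta$ to $\Lambda_\rho$ has a closed graph, so it is continuous. It remains to consider a sequence $w_i\in\Omega_\rho$ converging to some $w\in\Sph(\xi(x))$.

By cocompactness we can write $w_i=\gamma_ik_i$, with $k_i$ in a fixed compact subset of $\Omega_\rho$. The sequence $\gamma_i$ leaves every finite set. From any subsequence we can extract one such that $k_i\to k$, $\gamma_i\to x'$ and $\gamma_i^{-1}\to y$.

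As $k\notin\xi(y)$, there are $m$-planes $U_i\ni k_i$ converging to a plane transverse to $\xi(y)$. Theorem \ref{thm:limitmap} gives $\gamma_iU_i\to\xi(x')$. Hence $w\in\xi(x')$, and $x'=x$ by transversality. The points $\beta(k_i)$ stay in a compact subset of $\Nt$, so $\beta(w_i)=\gamma_i\beta(k_i)$ converges to $x$.
\end{proof}

\subsection{The convex set.}

We now prove the direct implication of Theorem \ref{thm:convex}. The last step is the classical way of recognizing a disc bundle, compare \cite{Sie}.

\begin{prop}\label{prop:convex}
Let $n\geq 3$ and let $\rho:\Gamma\to\SL(V)$ be $\{n\}$-Anosov. Then there is a map $\beta$ as in Theorem \ref{thm:convex}, and $\X/\Gamma$ is diffeomorphic to a vector bundle over $N$.
\end{prop}

\begin{proof}
Let $Z\subset\overline{\X}$ be the set of tensors whose image lies in some $\xi(x)$, and let $\mathcal{O}=\overline{\X}\setminus Z$. The map
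$$\kappa:\Sph(V^{\oplus 2n})\to\overline{\X},\qquad (w_1,\dots,w_{2n})\mapsto\Big[\sum_i w_i\otimes w_i\Big]$$
is an equivariant continuous surjection between compact spaces. The preimage of $Z$ is the limit set $\Lambda_{\rho^{\oplus 2n}}$. Therefore $Z$ is closed, and $\Gamma$ acts properly discontinuously and cocompactly on $\mathcal{O}$.

The set $\overline{\X}$ is a closed ball of dimension $\ell=n(2n+1)-1$, and $Z$ lies in its boundary. Hence $Y=\mathcal{O}/\Gamma$ is a compact topological manifold with interior $\X/\Gamma$. As $\ell\geq 6$, the product structure theorem \cite[Essay I, \S 5]{KS} extends the smooth structure of the interior to $Y$.

We claim that $\partial\mathcal{O}=\partial\overline{\X}\setminus Z$ is simply connected. The set $Z$ is contained in the semi-algebraic set of tensors of rank at most $n$, whose codimension in $\partial\overline{\X}$ is
$$\tfrac{n(n+1)}{2}-1\geq 5 .$$
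Radial projection from an interior point identifies $\partial\overline{\X}$ semi-algebraically with a round sphere, and the claim follows by general position. Consequently $\partial Y$ is connected and $\pi_1(\partial Y)\to\pi_1(Y)=\Gamma$ is an isomorphism.

Next we bound $d$. Fix $y\in\partial\Gamma$ and a vector $v\notin\xi(y)$. Every $\xi(x)$ with $x\neq y$ meets the affine space $v+\xi(y)$ in exactly one point. This gives a continuous injection of $\partial\Gamma\setminus\{y\}$ into $\R^n$, so $d-1\leq n$. In particular $\ell\geq 2d+3$.

The homotopy equivalence $N\to\X/\Gamma$ can thus be realized by a smooth embedding. Let $E$ be a closed tubular neighborhood of its image, and let $Y'$ be the closure of $Y\setminus E$. The codimension of $N$ is at least $3$, so $\partial E$ and $Y'$ have fundamental group $\Gamma$, as does $\partial Y$. Excision gives
$$H_*(Y',\partial E;\Z\Gamma)=H_*(Y,E;\Z\Gamma)=0 .$$
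Hence $\partial E\to Y'$ is a homotopy equivalence. By Poincar\'e duality, so is $\partial Y\to Y'$.

Since $\Wh(\Gamma)=0$, the $s$-cobordism theorem shows that $Y'$ is a product. Thus $Y$ is diffeomorphic to the linear disc bundle $E$. The projection $Y\to N$ lifts to an equivariant map $\beta:\mathcal{O}\to\Nt$ satisfying (i) and (ii).

Finally, Lemma \ref{lem:extension} extends $\beta\circ\kappa$ continuously to $\Sph(V^{\oplus 2n})$. The extension is constant on the fibers of the quotient map $\kappa$, so it descends to $\overline{\X}$.
\end{proof}

\section{From fibrations to the Anosov property.}\label{sec:converse}

In this section we prove the converse implications. Only the continuous extension to $\Nb$ is used. The main point is that the fibers over $\partial\Gamma$ are automatically linear. Our proof of this adapts the argument showing that attractors of projectivized linear flows are linear, see \cite{Sel,SZ}.

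\begin{prop}\label{prop:converse}
Let $\rho:\Gamma\to\SL(W)$, with $\dim W=2m$. Let $\beta:\Sph(W)\to\Nb$ be continuous and equivariant. Suppose that $\Lambda_x=\beta^{-1}(x)$ is invariant under the antipodal map for all $x\in\partial\Gamma$. Then $\rho$ is $\{m\}$-Anosov, and $\Lambda_x=\Sph(\xi(x))$.
\end{prop}

\begin{proof}
We first show that $\Lambda_x$ is the sphere of a linear subspace. Choose $g_i$, $a$ and $b$ as in the definition of a conical point. If $w\in\Lambda_x$, the rays $g_iw$ accumulate only in $\Lambda_a$. If $w\notin\Lambda_x$, they accumulate only in $\Lambda_b$. These two compact sets are disjoint, so they are at positive angular distance.

Let $\Pi$ be a $2$-plane whose circle $\Sph(\Pi)$ meets $\Lambda_x$ without being contained in it. Choose a boundary point $w$ of $\Lambda_x\cap\Sph(\Pi)$ in the circle, and a point $w'\in\Sph(\Pi)\setminus\Lambda_x$. We regard them as unit vectors. They are independent because $\Lambda_x$ is symmetric.

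Suppose that $|g_iw'|\leq C|g_iw|$ along a subsequence. Along it, the angle between $g_i(w+tw')$ and $g_iw$ is at most $\arcsin(C|t|)$ when $C|t|<1$. For small $t$ these rays stay away from $\Lambda_b$, so $w+tw'\in\Lambda_x$. This contradicts the choice of $w$.

Therefore $|g_iw|/|g_iw'|\to 0$. For every $t$, the rays $g_i(w'+tw)$ then have the same accumulation points as $g_iw'$, so $w'+tw\notin\Lambda_x$. It follows that $\Lambda_x\cap\Sph(\Pi)=\{\pm w\}$.

We have shown that a great circle through two independent points of $\Lambda_x$ is contained in $\Lambda_x$. Hence $\Lambda_x=\Sph(\xi(x))$ for a subspace $\xi(x)$.

Now let $\gamma_i\to x$ and $\gamma_i^{-1}\to y$. If $K$ is a compact subset of $\Sph(W)\setminus\Lambda_y$, then $\gamma_i\beta(K)\to x$. Consequently
\begin{equation}\label{eq:attract}
\gamma_iK\ \text{accumulates only in}\ \Sph(\xi(x)).
\end{equation}
Taking for $K$ the sphere of a complement of $\xi(y)$, we get $\dim\xi(x)+\dim\xi(y)\geq 2m$. For $x\neq y$ the two subspaces intersect trivially, so they are complementary. Applying this to three distinct points gives $\dim\xi(x)=m$ for all $x$.

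The map $\xi:\partial\Gamma\to\Gr_m(W)$ is equivariant. Its graph is closed because $\beta$ is continuous, so $\xi$ is continuous. Property (ii) of Theorem \ref{thm:limitmap} follows from \eqref{eq:attract}, and therefore $\rho$ is $\{m\}$-Anosov.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
One implication is Proposition \ref{prop:convex}. For the other, apply Proposition \ref{prop:converse} to the map $v\mapsto\beta([v\otimes v])$ on $\Sph(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\rho$ is $\{n\}$-Anosov. The domain $\Omega_{\rho\oplus\rho}$ is simply connected by Lemma \ref{lem:double}. Theorem \ref{thm:sphere} applies with $m=2n\geq 2d+4$. We lift the resulting bundle projection to an equivariant map $\Omega_{\rho\oplus\rho}\to\Nt$, and extend it by Lemma \ref{lem:extension}. The extension satisfies (i) and (ii).

Conversely, suppose that $\beta$ exists. By Proposition \ref{prop:converse}, $\rho\oplus\rho$ is $\{2n\}$-Anosov and $\beta^{-1}(\Nt)=\Omega_{\rho\oplus\rho}$. Hence $\rho$ is $\{n\}$-Anosov.

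It remains to describe the fiber, which is homotopy equivalent to $\Omega_{\rho\oplus\rho}$ since $\Nt$ is contractible. The limit set is the sphere bundle of the oriented bundle $\xi\oplus\xi$ over $\partial\Gamma$. The Euler class of this bundle vanishes because $2n>d-1$. By the Gysin sequence, the limit set has the cohomology groups of $\Sph^{d-1}\times\Sph^{2n-1}$. By Alexander duality in $\Sph^{4n-1}$, the reduced homology of the domain is $\Z$ in degrees $2n-d$, $2n-1$ and $4n-1-d$, and vanishes otherwise.
\end{proof}

\section{Contact projective structures and maximal representations.}\label{sec:maximal}

In this section $N=S_g$, and $\omega$ is a symplectic form on $V$. A representation $\rho:\Gamma_g\to\Sp(2n,\R)$ defines a flat symplectic bundle $E_\rho$ over $S_g$. We normalize the Toledo number by $c_1(E_\rho)=\tau(\rho)\mu$. Then $|\tau(\rho)|\leq n(g-1)$, and $\rho$ is \emph{maximal} if $\tau(\rho)=n(g-1)$. Maximal representations are $\{n\}$-Anosov, and their limit curve is rectifiable \cite{BILW}.

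\subsection{The Chern class.}

\begin{lem}\label{lem:chern}
Let $M$ be a contact projective manifold marked by $\Gamma_g$, with holonomy $\rho$. Then $c_1(\zeta)=\tau(\rho)\,p^*\mu$, and $p^*\mu$ has infinite order.
\end{lem}

\begin{proof}
The developing map defines an oriented, hence trivial, line subbundle $\ell\subset p^*E_\rho$. The contact distribution is isomorphic to the symplectic bundle $\ell^{\perp_\omega}/\ell$. A complex structure $J$ compatible with $\omega$ gives a splitting
$$p^*E_\rho\simeq(\ell\oplus J\ell)\oplus\zeta,$$
whose first summand is a trivial complex line bundle. This proves the formula.

Up to homotopy, $S_g$ is obtained from $M$ by attaching cells of dimension at least $3$. Hence $p^*$ is injective on $H^2$.
\end{proof}

\subsection{Kleinian structures.}

The following maximality property is a known consequence of the description of dynamical relations in \cite{KLP18}. We include the short argument.

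\begin{lem}\label{lem:largest}
Let $\rho$ be $\{n\}$-Anosov. Every invariant open set $\Omega'\subset\Sph(V)$ on which $\Gamma_g$ acts properly discontinuously is contained in $\Omega_\rho$.
\end{lem}

\begin{proof}
Suppose that $w\in\Omega'\cap\Sph(\xi(x))$. By invariance there is also a point $u\in\Omega'\cap\Sph(\xi(y))$ for some $y\neq x$. Choose $\gamma_i\to x$ with $\gamma_i^{-1}\to y$.

We apply the last assertion of Theorem \ref{thm:limitmap} to $\gamma_i$ and to $\gamma_i^{-1}$. It gives unit vectors $w_i\to w$ and $u_i\to u$ such that
$$|\gamma_i^{-1}w_i|\leq\sigma_n(\gamma_i)^{-1},\qquad |\gamma_iu_i|\leq\sigma_{n+1}(\gamma_i).$$
Put $t_i=\sqrt{\sigma_n(\gamma_i)\sigma_{n+1}(\gamma_i)}$ and $z_i=u_i+t_i\gamma_i^{-1}w_i$. Then $z_i\to u$ and $t_i^{-1}\gamma_iz_i\to w$. This contradicts proper discontinuity on $\Omega'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maximal}]
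The first assertion follows from Lemma \ref{lem:chern}.

Let $\rho$ be maximal. Its limit curve has Hausdorff dimension $1<n-2$, so $\Omega_\rho$ is simply connected by Lemma \ref{lem:hausdorff}. Thus $\Omega_\rho/\Gamma_g$ is a Kleinian contact projective manifold marked by $\Gamma_g$, with holonomy $\rho$. This proves surjectivity.

Let $M$ be any marked Kleinian manifold with holonomy $\rho$. Its developing map identifies $\widetilde{M}$ with an invariant open set $\Omega'$ on which $\Gamma_g$ acts properly discontinuously. Lemma \ref{lem:largest} gives $\Omega'\subset\Omega_\rho$. Therefore $M$ is an open and compact subset of the connected manifold $\Omega_\rho/\Gamma_g$, and the two coincide. This proves injectivity.
\end{proof}

\begin{rem}
Let $\rho$ be maximal and $n\geq 4$. Consider any contact projective structure on the manifold $\Omega_\rho/\Gamma_g$ whose almost contact structure is homotopic to the given one. By Theorem \ref{thm:maximal} its holonomy is again maximal, hence discrete and faithful. No assumption on its developing map is needed.
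\end{rem}

\end{document}
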